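\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\jR}{\langle R\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Heavy and light particles]{Optimal error estimates for the asymptotic dynamics of heavy and light quantum particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $K$ heavy and $N$ light particles in three dimensions, coupled by a two-body potential $\alpha V$, when the mass ratio $\ve$ is small. Adami, Figari, Finco and Teta derived an asymptotic formula for the wave function with error $O(\sqrt{\ve/t})$, on bounded time intervals and for small $\alpha$ (for $K=1$, also for all $V\ge0$).

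Under weaker assumptions we bound the error by $C\ve(N^2+N/t)$, for all times and all $\alpha$ below the binding threshold $\alpha_c$. The term of order $\ve$ is computed, and it shows that the rate is optimal. The formula holds for all initial states if and only if $\alpha\le\alpha_c$. For $K=1$ and $\alpha=\alpha_c$ the optimal rate drops to $\ve^{1/4}$. Away from zero energy, the rate $\ve$ holds for every $\alpha$.

An application to decoherence with $N\to\infty$ is included.
\end{abstract}

\maketitle

\section{Introduction}

When a heavy quantum particle scatters much lighter ones, the collisions are over before it has moved appreciably. Joos and Zeh \cite{jz} built their theory of collisional decoherence on this picture, replacing each collision by instantaneous scattering off a fixed centre.

The first rigorous results concern one heavy and one light particle. For a point interaction in dimension one, where the propagator is explicit, an error $(A/t+B)\ve$ in the mass ratio $\ve$ was obtained in \cite{dft}. Three-dimensional two-body models were treated in \cite{afft1,ccf}. Later work on the two-body problem includes a formulation through the scattering operator \cite{ahn} and a mass ratio expansion of the scattering map for point interactions \cite{c}.

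Arbitrary numbers $K$, $N$ of heavy and light particles were considered by Adami, Figari, Finco and Teta \cite{afft2}. They proved an error bound $C_T\sqrt{\ve/t}$ for $0<t\le T$, assuming either small coupling, or $K=1$ and a repulsive potential. They suggested that the rate, the growth of $C_T$ and the smallness condition all come from the method. To our knowledge their estimate has remained the best one for this model. Here we settle the three points.

Let $R=(R_1,\dots,R_K)$ and $r=(r_1,\dots,r_N)$ be the heavy and the light coordinates. In $L^2(\erre^3)$ put
\[
h_0=-\tfrac12\Delta,\qquad h(R)=h_0+V_R,\qquad V_R(x)=\alpha\sum_{l=1}^KV(x-R_l),\qquad\alpha>0 .
\]
An index $j$ on a one-particle operator means that it acts on $r_j$. The Hamiltonian in $\mathcal H=L^2(\erre^{3K+3N})$ and the state at time $t$ are
\begin{gather*}
H(\ve)=X+\frac1\ve\sum_{j=1}^Nh_j(R),\qquad X=-\tfrac12\Delta_R+U(R),\\
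\Psi^\ve(t)=e^{-itH(\ve)}\Psi_0,\qquad\Psi_0=\phi(R)\prod_{j=1}^N\chi_j(r_j).
\end{gather*}
Let $\Omega(R)=\text{s-}\lim_{\sigma\to+\infty}e^{i\sigma h(R)}e^{-i\sigma h_0}$, and let $W$ be the isometry of $\mathcal H$ which acts as $\prod_j\Omega_j(R)$ for each $R$. The asymptotic wave function of \cite{afft2} is
\begin{equation}\label{psia}
\Psi_a^\ve(t)=e^{-itX}\prod_{j=1}^Ne^{-i\frac t\ve h_{0j}}\;W^*\Psi_0 .
\end{equation}

We show that $\Psi^\ve(t)-\Psi^\ve_a(t)$ is of order $\ve$, uniformly for large times, on the whole open range of couplings for which no configuration $R$ binds a light particle. We also describe what happens at the end of this range and beyond it.

Our comparison state is $W\Psi^\ve_a(t)$, which solves the Schr\"odinger equation up to the commutator $[X,W]$. This is the change of frame of the Born--Oppenheimer method, applied to the continuous spectrum; frozen wave operators play a similar role in the adiabatic scattering theory of \cite{aegs}. The resolvent bounds below are in the spirit of \cite{rs,g}, and the smoothing bounds go back to Kato \cite{k}. Used directly, these tools leave a logarithmic loss. We remove it by an estimate on second differences in the energy.

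Section 2 contains the results and section 3 their proofs, up to some estimates which are established in sections 4 and 5. Section 6 treats the critical coupling, and section 7 the application to decoherence.

\section{Results and notation}

Let $Q_n=n+[0,1)^3$, $n\in\mathbb Z^3$, and let $Y$ be the space with norm $\|f\|_Y=\sum_n\|f\|_{L^2(Q_n)}$. We assume throughout that

\medskip
\noindent(A-1) $U$ is real and $\frac12\Delta_R$-bounded, with relative bound less than one;

\noindent(A-2) $\jR^2\partial^\beta\phi\in L^2(\erre^{3K})$ for $|\beta|\le2$, and $\|\phi\|_{L^2}=1$;

\noindent(A-3) $V\ne0$ is real and $\partial^\beta V\in Y$ for $|\beta|\le2$;

\noindent(A-4) $\chi_j\in L^1\cap L^2(\erre^3)$ and $\|\chi_j\|_{L^2}=1$.
\medskip

These conditions follow from those of either theorem of \cite{afft2}; note that $W^{2,1}(\erre^3)\subset Y$ by Sobolev's inequality on each cube. Condition (A-1) also admits forces among the heavy particles, Coulomb forces included. Define
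\[
\alpha_c=\sup\{\alpha\ge0:\ h_0+\alpha KV\ge0\}\in(0,\infty].
\]
Since $h(R)$ is the average of the operators $h_0+\alpha KV(\cdot-R_l)$, we have $h(R)\ge0$ for all $R$ exactly when $\alpha\le\alpha_c$. If $V\ge0$, then $\alpha_c=\infty$. In general $\alpha_c\ge16\alpha^*$, where $\alpha^*$ is the bound on the coupling in \cite{afft2}; this follows from the estimate of the Kato norm given there.

The letter $C$ denotes constants depending only on $K$, $U$, $\alpha V$, $\phi$ and $\max_j\|\chi_j\|_{L^1}$. In particular they do not depend on $\ve\in(0,1]$, $t$ or $N$.

\medskip
\noindent{\bf Theorem 1.} {\em If $\alpha<\alpha_c$, then for all $t>0$}
\begin{equation}\label{main}
\|\Psi^\ve(t)-\Psi^\ve_a(t)\|\le C\,\ve\,\Big(N^2+\frac Nt\Big).
\end{equation}

For larger couplings the estimate persists on scattering states. We shall refer to the following condition, which allows bound states and holds when $\alpha<\alpha_c$.

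\medskip
\noindent(A-5) For $1\le k\le K$ and all $R_1,\dots,R_k$, the equation $(h_0+\alpha\sum_{l\le k}V(\cdot-R_l))\psi=0$ has no continuous solution $\psi\neq0$ vanishing at infinity.

\medskip
\noindent{\bf Theorem 1$'$.} {\em Let $\alpha>0$ be arbitrary.

{\rm(i)} Under {\rm(A-5)}, estimate \eqref{main} holds for the initial state $WW^*\Psi_0$.

{\rm(ii)} Let $g:\erre\to[0,1]$ be smooth, equal to $0$ on $(-\infty,E_0]$ for some $E_0>0$ and to $1$ near $+\infty$. Then, with no spectral assumption, \eqref{main} holds for the initial state $\phi\prod_jg(h(R))\chi_j$, with $C$ depending also on $g$.}

\medskip
It is convenient to use the fast time $\tau=t/\ve$ and the operators
\[
H_\ve=\ve X+\sum_jh_j(R),\qquad F_\ve=\ve X+\sum_jh_{0j},\qquad\ve\ge0 .
\]
The next result shows that the power of $\ve$ in \eqref{main} cannot be improved.

\medskip
\noindent{\bf Theorem 2.} {\em Let $\alpha<\alpha_c$ and $u=W^*\Psi_0$. For each $t>0$, as $\ve\to0$,
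\[
\Psi^\ve(t)=e^{-i\tau F_\ve}(u+\ve u_1)+o(\ve),\qquad u_1=-i\int_0^\infty e^{isF_0}W^*[X,W]e^{-isF_0}u\,ds,
\]
and the integral converges absolutely. Moreover $u_1\neq0$ whenever $\|\nabla_Ru\|\neq\|\nabla\phi\|$, that is, whenever the collisions change the mean kinetic energy of the heavy particles. Such initial states exist for all $K$, $N$, $U$, $V$ and $\alpha<\alpha_c$.}

\medskip
The last two results show that the range of $\alpha$ in theorem 1 cannot be enlarged.

\medskip
\noindent{\bf Theorem 3.} {\em For every $\alpha>0$, $t_0>0$ and $\Psi_0\in\mathcal H$, uniformly in $t\ge t_0$,
\[
\lim_{\ve\to0}\|\Psi^\ve(t)-\Psi^\ve_a(t)\|=\|(1-WW^*)\Psi_0\| .
\]
The limit is zero for all $\Psi_0$ if $\alpha\le\alpha_c$. If $\alpha>\alpha_c$, it is positive for some state satisfying {\rm(A-2), (A-4)}.}

\medskip
\noindent{\bf Theorem 4.} {\em Let $K=1$ and $\alpha=\alpha_c<\infty$. Then
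\[
\|\Psi^\ve(t)-\Psi^\ve_a(t)\|\le C_N(1+t)(\ve/t)^{1/4}\qquad(t>0).
\]
If $N=1$ and $\chi_1\ge0$, then $\liminf_{\ve\to0}\ve^{-1/4}\|\Psi^\ve(t)-\Psi^\ve_a(t)\|>0$ for all small $t>0$.}

\medskip
Thus at $\alpha=\alpha_c$ even the rate $\sqrt\ve$ can fail. Two questions are not answered here. When $K\ge2$ and (A-5) fails, we obtain convergence for the low energy part of a scattering state, but no rate. We also do not claim that the power $N^2$ is optimal.

We close the section with some notation.

\noindent- Functions on $\erre^3$ may take values in a separable Hilbert space $\cK$, whose norm is then written $|\cdot|$. Bounded operators on $L^\infty$ extend to such functions with the same norm. Scalar products are antilinear in the first entry.

\noindent- $Z=L^1\cap L^2(\erre^3)$. We have $Y\subset Z$, and translations are uniformly bounded and strongly continuous in $Y$.

\noindent- $v=\alpha\sum_{|\beta|\le2}|\partial^\beta V|$ and $v_R=\sum_lv(\cdot-R_l)$. Thus $|\partial_R^\beta V_R|\le v_R$ for $|\beta|\le2$, and
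\begin{equation}\label{sob}
\|v_R\|_Y\le C,\qquad\|V_R\|_{L^\infty(Q_n)}\le C\|v_R\|_{L^2(Q_n)} .
\end{equation}

\noindent- For $E\in\erre$ we put $\la=\la(E)=\sqrt{2\max(E,0)}$. The operators $G^\pm(E)$ and $S(E)$ have kernels
\[
\frac{e^{\pm i\la|x-y|}}{2\pi|x-y|},\qquad\frac{\sin\la|x-y|}{2\pi^2|x-y|},
\]
and are uniformly bounded from $Z$ to $L^\infty$. For $E\ge0$, $G^\pm(E)=(h_0-E\mp i0)^{-1}$. The operator $S(E)$ is the spectral density of $h_0$:
\begin{equation}\label{S}
S(E)f(x)=(2\pi)^{-3/2}\la\int_{S^2}e^{i\la\theta\cdot x}\hat f(\la\theta)\,d\theta .
\end{equation}

\noindent- $d^\pm_\delta f(E)=f(E\pm\delta)-f(E)$ and $d^2_\delta=d^+_\delta+d^-_\delta$.

\noindent- $\omega(E)=\min(|E|^{1/2},|E|^{-1/2})$, and $\|b\|_*=\sum_n\big(\int_\erre\|b(E)\|^2_{L^2(Q_n)}\,\omega(E)\,dE\big)^{1/2}$.

\medskip
We use the following known facts. In the first two, $V_1\in L^1\cap L^\infty(\erre^3)$ is real.

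\noindent(F1) For $E>0$, the equation $\psi+G^\pm(E)V_1\psi=0$ has no nonzero solution in $L^4$, and the spectrum of $h_0+V_1$ in $(0,\infty)$ is purely absolutely continuous \cite{gs}.

\noindent(F2) The wave operators for $(h_0+V_1,h_0)$ exist and are complete \cite[Theorem XI.30]{res}. With (F1), this gives $\Omega\Omega^*=1_{(0,\infty)}(h(R))$.

\noindent(F3) $\|G^\pm(E)\|_{L^{4/3}\to L^4}\le C\la^{-1/2}$ \cite{krs}.

\noindent(F4) The Hilbert transform is bounded in $L^2(\erre,|E|^adE)$ for $|a|<1$ \cite{hmw}.

\section{Proof of theorems 1, 1$'$, 2, 3}

Put $u=W^*\Psi_0$, $u(s)=e^{-isF_\ve}u$ and $B_j^\beta=\partial_R^\beta(\Omega_j-1)$, so that $\Psi_a^\ve(t)=u(\tau)$. Under (A-5), sections 4 and 5 provide three estimates, for $|\beta|\le2$, $|\gamma|\le1$, $t\ge0$ and $s\ge1$:
\begin{gather}
\sup_R\|\partial^\beta_R\Omega(R)\|\le C,\qquad\|\partial_R^\gamma e^{-itX}u\|\le CN^{|\gamma|},\label{E1}\\
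\|B^\beta_j\partial_R^\gamma e^{-isF_0}e^{-itX}u\|\le\frac{CN^{|\gamma|}}s\min\Big\{1,\ e_j(1/s)+\Big(\frac{1+Nt}s\Big)^{1/8}\Big\},\label{E2}\\
\int_s^\infty\|V_R(r_j)u(\sigma)\|\,d\sigma\le Cs^{-1/5}.\label{E3}
\end{gather}
Here $e_j\ge0$ satisfies $\int_0^1e_j(\delta)\,d\delta/\delta\le C$, and $e_j(\delta)\to0$ as $\delta\to0$.

\medskip
3.a {\em Convergence.}
\medskip

We begin with theorem 3, which does not need these estimates. Regard $f\in\mathcal H$ as a function of $r_j$ with values in $L^2$ of the other variables, and let $\|f\|_j$ be its norm in $Z$. This norm is preserved by $e^{-itX}$ and by $e^{-i\sigma h_{0k}}$, $k\ne j$. The free dispersive estimate at fixed $R$, Minkowski's inequality and $V\in L^2\cap L^\infty$ give
\begin{equation}\label{disp}
\|V_R(r_j)e^{-i\sigma h_{0j}}f\|\le C\langle\sigma\rangle^{-3/2}\|f\|_j .
\end{equation}
By Duhamel's formula, for $\sigma\ge s$,
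\begin{equation}\label{cook}
\begin{split}
\|e^{-i\sigma H_\ve}Wf-e^{-i\sigma F_\ve}f\|\le{}&\|e^{-isH_\ve}Wf-e^{-isF_\ve}f\|\\
&+\sum_j\int_s^\infty\|V_R(r_j)e^{-i\sigma'F_\ve}f\|\,d\sigma' .
\end{split}
\end{equation}
Let $f\in C_0^\infty$. By \eqref{disp} the sum is $O(s^{-1/2})$, uniformly in $\ve$. As $\ve\to0$, $H_\ve\to H_0$ and $F_\ve\to F_0$ on the core $C_0^\infty$. So the first term tends to $\|e^{-isH_0}Wf-e^{-isF_0}f\|$, which vanishes as $s\to\infty$. By density, for every $f\in\mathcal H$,
\begin{equation}\label{conv}
e^{i\sigma F_\ve}e^{-i\sigma H_\ve}Wf\to f\qquad\text{as }(\ve,\sigma)\to(0,\infty).
\end{equation}
Taking $f=u$, we get $\Psi^\ve(t)-\Psi^\ve_a(t)=e^{-i\tau H_\ve}(1-WW^*)\Psi_0+o(1)$, uniformly in $t\ge t_0$.

Let $\alpha\le\alpha_c$. Then $h(R)\ge0$. A zero eigenfunction would annihilate each of the nonnegative forms $h_0+\alpha KV(\cdot-R_l)$. This is impossible for $\alpha<\alpha_c$, and also for $\alpha=\alpha_c$ by section 6.a. Hence $W$ is unitary, by (F2).

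If $\alpha>\alpha_c$, choose $\chi_1\in C_0^\infty$ with $\langle\chi_1,h(0)\chi_1\rangle<0$. Then $\|\Omega(R)^*\chi_1\|<1$ for $R$ near $0$, and it suffices to take $\phi$ Gaussian. \hfill$\Box$

\medskip
3.b {\em The rate.}
\medskip

Assume (A-5). We estimate $e^{-i\tau H_\ve}Wu-u(\tau)$. This proves theorem 1$'$(i), and also theorem 1, where $Wu=\Psi_0$. The changes needed for theorem 1$'$(ii) are given at the end of section 5. Since the error is at most $2$, we may suppose $\tau\ge1$ and $\ve N^2\le1$.

By \eqref{E1} and the intertwining relation $H_0W=WF_0$, the operator $W$ preserves $H^2(\erre^{3K+3N})$, the common domain of $H_\ve$ and $F_\ve$. On this domain
\[
H_\ve W-WF_\ve=\ve[X,W],\qquad[X,W]=-(\nabla_RW)\cdot\nabla_R-\tfrac12(\Delta_RW).
\]
Therefore
\begin{equation}\label{duh}
e^{-i\tau H_\ve}Wu-u(\tau)=(W-1)u(\tau)-i\ve\int_0^\tau e^{-i(\tau-s)H_\ve}[X,W]u(s)\,ds .
\end{equation}
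This identity extends by density to vectors which, like $u$, are $H^2$ in $R$ only.

The $\Omega_j$ are commuting isometries, so \eqref{E2} gives
\[
\|(W-1)u(\tau)\|\le\sum_j\|B^0_ju(\tau)\|\le CN/\tau .
\]
For $s\le1$, \eqref{E1} gives $\|[X,W]u(s)\|\le CN^2$. For $s\ge1$, expand the derivatives of $W$ by Leibniz's rule. In each term, estimate one differentiated factor by \eqref{E2} with $t=\ve s$, and the other factors by \eqref{E1}. The result is
\begin{equation}\label{comm}
\|[X,W]u(s)\|\le\frac{CN}s\sum_j\big\{e_j(1/s)+s^{-1/8}+(N\ve)^{1/8}\big\}.
\end{equation}
Since $N\ve\le\ve^{1/2}$, the integral in \eqref{duh} has norm at most $CN^2(1+\ve^{1/16}\log\tau)$. This proves \eqref{main} for $\tau\le\ve^{-5}$. For larger $\tau$, apply \eqref{cook} with $f=u$ and $s=\ve^{-5}$. The first term has just been estimated, and the sum is at most $CN\ve$ by \eqref{E3}. \hfill$\Box$

\medskip
3.c {\em The term of order $\ve$.}
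\medskip

Fix $t$ and $N$, and apply $\ve^{-1}e^{i\tau F_\ve}$ to \eqref{duh}. The first term tends to zero by \eqref{E2}. Since $W$ is unitary, \eqref{conv} shows that for fixed $s$ the integrand tends to $D(s)u$, where
\[
D(s)=e^{isF_0}W^*[X,W]e^{-isF_0}.
\]
The bound \eqref{comm} is a fixed integrable function plus a term whose integral over $[1,\tau]$ is $O(\ve^{1/8}\log\tau)=o(1)$. Dominated convergence gives the expansion in theorem 2.

Suppose that $u_1=0$, and put $f_a(s)=\langle D(s)u,e^{iaF_0}u\rangle$ for $a>0$. Then $\int_0^\infty f_a=0$. As $D(s)$ is symmetric, $f_a(s+a)=\langle e^{-iaF_0}u,D(s)u\rangle$, so also $\int_a^\infty f_a=0$. Thus $a^{-1}\int_0^af_a=0$, and letting $a\to0$ we find
\[
0=\langle D(0)u,u\rangle=\tfrac12\big(\|\nabla\phi\|^2-\|\nabla_Ru\|^2\big).
\]

It remains to exhibit initial states for which the last expression is not zero. Take $\phi>0$ and $\chi_1=\dots=\chi_N$, and write $u=\phi\,\Xi$ with $\Xi(R)=(\Omega(R)^*\chi_1)^{\otimes N}$. Since $\Xi(R)$ is a unit vector,
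\[
\|\nabla_Ru\|^2-\|\nabla\phi\|^2=\int\phi^2\,\|\nabla\Xi\|^2dR .
\]
This is positive unless $\Omega(R)^*\chi_1$ is constant in $R$. If that held for all $\chi_1\in Z$, then $h(R)=\Omega(R)h_0\Omega(R)^*$ would be constant, which forces $V=0$. \hfill$\Box$

\section{Uniform estimates for the wave operator}

We omit the sign in $G^\pm$ when it plays no role.

\begin{lem}\label{inv}
For each $E_0>0$, the inverse $(1+G(E)V_R)^{-1}$ exists in $L^\infty$ and is bounded uniformly in $R\in\erre^{3K}$ and $E\ge E_0$. Under {\rm(A-5)} one can take $E_0=0$. Condition {\rm(A-5)} holds if $\alpha<\alpha_c$.
\end{lem}

\begin{proof}
By (F3), $\|(GV_R)^2\|_{L^\infty\to L^\infty}\le C\|V_RGV_R\|_{L^\infty\to Z}\le C\la^{-1/2}$, which settles large $E$.

For bounded $E$, the operator $GV_R$ maps the unit ball of $L^\infty$ to uniformly Lipschitz functions, dominated by $|V_R|*|x|^{-1}$. This majorant vanishes at infinity, so $GV_R$ is compact and it suffices to prove a uniform lower bound for $1+GV_R$.

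If there is none, we find $E_n\to E$, $R^n$ and $\|\psi_n\|_{L^\infty}=1$ with $\psi_n+G(E_n)V_{R^n}\psi_n\to0$. After a translation we may assume $|G(E_n)V_{R^n}\psi_n|(0)\ge1/2$. Along a subsequence, $\psi_n$ converges locally uniformly to some $\psi$ with $\psi(0)\ne0$, and each $R^n_l$ either converges or tends to infinity. The centres which escape do not contribute to the limit. Thus $\psi+G(E)V_1\psi=0$, where $V_1$ is the potential of the remaining centres. Such a $\psi$ belongs to $L^4$ and vanishes at infinity. This contradicts (F1) if $E>0$, and (A-5) if $E=0$.

Finally, let $\psi$ solve the equation in (A-5), with potential $V_1$. By Liouville's theorem $\psi=-G(0)V_1\psi$. Hence $\nabla\psi\in L^2$ and
\[
0=\tfrac12\|\nabla\psi\|^2+\int V_1|\psi|^2\ge\tfrac12(1-\alpha/\alpha_c)\|\nabla\psi\|^2 ,
\]
so $\psi=0$ if $\alpha<\alpha_c$.
\end{proof}

In the rest of this section and in the next one we assume (A-5). Define
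\begin{gather*}
\cG=(1+GV_R)^{-1}G:\ Z\to L^\infty,\\
T=V_R(1+GV_R)^{-1}=V_R-V_R\cG V_R:\ L^\infty\to Y .
\end{gather*}
These operators are uniformly bounded and $C^2$ in $R$, with $\partial_R\cG=-\cG(\partial_RV_R)\cG$. To measure their regularity in $E$ we set, for $\delta>0$,
\begin{gather*}
\eta=\min(\delta^{1/2},\delta|E|^{-1/2}),\qquad\Lambda(E)=|E|^{-1/2}\max(|E|,|E|^{-1})^{1/8},\\
\vartheta_\delta(x)=\min\{\delta|x|,(\delta|x|)^{-1}\}^{1/8}+\delta^{1/8}.
\end{gather*}
Note that
\begin{equation}\label{Lam}
\int_\erre\Lambda^2\omega\,dE<\infty,\qquad\eta\le\delta\Lambda,\qquad\eta^2\le\delta^{9/8}\Lambda\quad(\delta\le1).
\end{equation}
The kernel of $G$ satisfies
\begin{equation}\label{ker}
|d^\pm_\delta G(x,y)|\le C\eta,\qquad|d^2_\delta G(x,y)|\le C\delta\Lambda\,\vartheta_\delta(x-y)\quad(\delta\le1).
\end{equation}
The first bound holds because $|d^\pm_\delta\la|\le C\eta$. It implies the second when $|E|\le2\delta$, and for $E<-2\delta$ the differences vanish. For $E>2\delta$ we have $\la(E\pm\delta)=\la\pm\delta/\la+O(\delta^2\la^{-3})$. So, with $s=\delta|x-y|/\la$,
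\[
|d^2_\delta G(x,y)|\le C\frac\delta\la\Big(\min(s,s^{-1})+\frac\delta{\la^2}\Big).
\]
Both terms in the bracket are at most one, and replacing them by their eighth roots gives \eqref{ker}.

For $0\le m\in L^1$ we put
\[
e_\delta[m]=\|v\,(\vartheta_\delta*m)\|_Y,\qquad\cE_\delta[m]=v\,\big(\vartheta_\delta*m+e_\delta[m]\big),
\]
so that $\|\cE_\delta[m]\|_Y\le Ce_\delta[m]$. It is elementary that
\begin{equation}\label{shift}
\vartheta_\delta(x+a)\le\vartheta_\delta(x)+(\delta|a|)^{1/8},\qquad\int_0^1\vartheta_\delta(x)\frac{d\delta}\delta\le24 .
\end{equation}
The first inequality gives $e_\delta[m]\le C\sum_n\|v\|_{L^2(Q_n)}(\vartheta_\delta*m)(n)$. Hence $e_\delta[m]\to0$ as $\delta\to0$, and
\begin{equation}\label{dini}
\int_0^1e_\delta[m]\frac{d\delta}\delta\le C\|m\|_{L^1},\qquad e_{s\delta}[m]\le\max(s,s^{-1})^{1/8}e_\delta[m].
\end{equation}

\begin{lem}\label{diff}
Let $|\beta|\le2$ and $A(E)=(\partial^\beta_RT^\pm)\Gamma$, where $\Gamma$ is $G^+$, $G^-$ or $S$. For $f\in L^\infty$ and $p\in Z$ we have, pointwise,
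\begin{equation}\label{A1}
|\partial_R^\beta Tf|\le Cv_R\|f\|_{L^\infty},\qquad|Ap|\le Cv_R\|p\|_Z,\qquad|(d^\pm_\delta A)p|\le C\eta\,v_R\|p\|_Z .
\end{equation}
For $\delta\le1$ we also have
\begin{equation}\label{A2}
|(d^2_\delta A)p|(x)\le C\delta\Lambda\sum_l\Big\{\cE_\delta\big[|p|+\|p\|_Zv\big]+(\delta|R|)^{1/8}\|p\|_Z\,v\Big\}(x-R_l).
\end{equation}
\end{lem}

\begin{proof}
The operator $\partial^\beta_RT$ is a finite sum of products $\pm V^{(0)}\cG V^{(1)}\cdots\cG V^{(k)}$, with $0\le k\le3$ and $|V^{(i)}|\le v_R$. The resolvent identity reads
\[
d^\pm_\delta\cG=(1-\cG(E\pm\delta)V_R)\,(d^\pm_\delta G)\,(1-V_R\cG(E)).
\]
By \eqref{ker}, it shows that in the operator norm from $Z$ to $L^\infty$
\[
d^\pm_\delta\cG=O(\eta),\qquad d^2_\delta\cG=(1-\cG V_R)(d^2_\delta G)(1-V_R\cG)+O(\eta^2).
\]
This proves \eqref{A1}.

Now apply $d^2_\delta$ to one of the products forming $A$. Up to a remainder bounded by $C\eta^2v_R\|p\|_Z$, we obtain a sum of terms $A_1(d^2_\delta G^\pm)A_2p$ with
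\[
|A_2p|\le|p|+C\|p\|_Zv_R,\qquad|A_1f|\le Cv_R\big(|f|+\|v_Rf\|_Y\big).
\]
By \eqref{ker}, each of them is at most $C\delta\Lambda\,v_R(\Theta+\|v_R\Theta\|_Y)$, where $\Theta=\vartheta_\delta*(|p|+\|p\|_Zv_R)$. By \eqref{shift},
\[
\Theta(z+R_l)\le K\,\vartheta_\delta*(|p|+\|p\|_Zv)(z)+C(\delta|R|)^{1/8}\|p\|_Z .
\]
This gives \eqref{A2}. The remainder is absorbed by \eqref{Lam}, since $\vartheta_\delta\ge\delta^{1/8}$.
\end{proof}

The next lemma converts differences in the energy into decay in time.

\begin{lem}\label{dec}
For $g\in Z$ and all $n$,
\begin{equation}\label{smooth}
\int_0^\infty\|G^+(E)g\|^2_{L^2(Q_n)}\frac{dE}{\omega(E)}\le C\|g\|_{L^2}^2 .
\end{equation}
If $\|b\|_*<\infty$ and $b(E)=0$ for $E\le0$, the formula
\[
\langle g,I_\tau b\rangle=\int_0^\infty e^{-i\tau E}\langle G^+(E)g,b(E)\rangle\,dE\qquad(g\in Z)
\]
defines $I_\tau b\in L^2(\erre^3)$, with $\|I_\tau b\|\le C\|b\|_*$. For $\tau>0$,
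\begin{equation}\label{jack}
\|I_\tau b\|\le C\int_0^\infty e^{-s}\,\|d^2_{s/\tau}b\|_*\,ds .
\end{equation}
\end{lem}

\begin{proof}
Fix $Q=Q_n$, and let $\zeta$ be a smooth cut-off equal to one on $Q$. If $f$ is supported in $Q$, then $|\hat f|^2\le C|\hat f|^2*|\hat\zeta|$. The integral of any translate of $|\hat\zeta|$ over the sphere of radius $\la$ is at most $C\min(\la^2,1)$. Hence $\|1_QS(E)1_Q\|\le C\omega(E)$. Since $S(E)\ge0$,
\[
\int_0^\infty\|1_QS(E)g\|^2\frac{dE}\omega\le C\int_0^\infty\langle g,S(E)g\rangle\,dE=C\|g\|^2 .
\]

For an $L^2(Q)$-valued function $\varphi(\sigma)$, let $[\varphi]$ be the norm of $\int e^{i\sigma E}\varphi(\sigma)d\sigma$ in $L^2(dE/\omega)$. We take $\varphi(\sigma)=1_Qe^{-i\sigma h_0}g$. This function is integrable, and we have just shown that $[\varphi]\le C\|g\|$. The weight $1/\omega$ is comparable to $|E|^{1/2}+|E|^{-1/2}$. By (F4), multiplication by $1_{(a,\infty)}(\sigma)$ is therefore bounded for $[\,\cdot\,]$, uniformly in $a$. For $E\ge0$ we have $1_QG^+(E)g=i\int_0^\infty e^{i\sigma E}\varphi(\sigma)d\sigma$. This proves \eqref{smooth}, and the bound $\|I_\tau b\|\le C\|b\|_*$ follows.

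The function $1_{(\tau,\infty)}(\sigma)(1+\tau^2/\sigma^2)$ is a superposition of the functions $1_{(a,\infty)}$ with total mass $3$. Thus
\[
\psi(E)=i\int_\tau^\infty e^{i\sigma E}\Big(1+\frac{\tau^2}{\sigma^2}\Big)\varphi(\sigma-\tau)\,d\sigma
\]
is bounded and has norm at most $C\|g\|$ in $L^2(dE/\omega)$. From $\int_0^\infty e^{-s}(1-\cos(s\sigma/\tau))ds=\sigma^2/(\sigma^2+\tau^2)$ we obtain
\[
e^{i\tau E}1_QG^+(E)g=-\frac12\int_0^\infty e^{-s}\,d^2_{s/\tau}\psi(E)\,ds\qquad(E\ge0).
\]
Pair this with $b$ and move the differences onto $b$. The integrals converge absolutely, because $\psi$ is bounded, $b$ is locally integrable, and $\omega(E\pm\delta)$ is comparable to $\omega(E)$ for $|E|\ge2\delta$. The Schwarz inequality and summation over $n$ give \eqref{jack}.
\end{proof}

\begin{prop}\label{wave}
For $g\in Z$ put $q(E)=g-T^+(E)G^+(E)g$. Then the Fourier transforms of $\Omega^*g$ and of $q(k^2/2)$ agree at almost every $k$. The family $\Omega(R)$ is $C^2$ in the weak operator topology, with uniformly bounded derivatives. For $f\in L^2$ and $|\beta|\le2$,
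\begin{equation}\label{rep}
\partial^\beta_R(\Omega-1)\,e^{-i\tau h_0}f=-I_\tau\big[(\partial^\beta_RT^-)Sf\big].
\end{equation}
\end{prop}

\begin{proof}
By Abel's theorem, $\Omega^*g$ is the weak limit as $\nu\downarrow0$ of
\[
g-i\int_0^\infty e^{-\nu\sigma}e^{i\sigma h_0}V_Re^{-i\sigma h(R)}g\,d\sigma .
\]
At the point $k$, this function has the same Fourier transform as $g-V_R(h(R)-k^2/2-i\nu)^{-1}g$. By lemma \ref{inv}, the latter converges in $L^1$ to $q(k^2/2)$ for $k\ne0$. This proves the first claim.

Let $\hat f\in C_0^\infty(\erre^3\setminus\{0\})$. By \eqref{S} and $(T^+)^*=T^-$,
\[
\langle g,(\Omega-1)f\rangle=-\int_0^\infty\langle G^+g,T^-Sf\rangle\,dE ,
\]
and we may differentiate twice under the integral. This gives \eqref{rep} for such $f$. By \eqref{S} and the Schwarz inequality,
\begin{equation}\label{Sinf}
\int_0^\infty\|S(E)f\|_{L^\infty}^2E^{-1/2}dE\le C\|f\|^2_{L^2}.
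\end{equation}
Together with \eqref{A1} this yields $\|(\partial_R^\beta T^-)Sf\|_*\le C\|f\|_{L^2}$. We conclude by lemma \ref{dec} and density.
\end{proof}

Weak differentiability with bounded derivatives passes to adjoints and tensor products, and it suffices for Leibniz's rule in $H^2(\erre^{3K};\cK)$. In particular, $u$ has norm at most $CN^2$ as an $H^2$ function of $R$.

\section{Estimates involving the unitary group $e^{-itX}$}

For $f:\erre^{3K}\to\cK$ put $\tn f=\|\jR^{1/4}f\|+N^{-2}\|f\|_{H^2}$.

\begin{lem}\label{heavy}
Let $f_t=e^{-itX}f$, $t\ge0$ and $|\gamma|\le1$. Then
\[
\|\partial^\gamma f_t\|\le CN^{|\gamma|}\tn f,\qquad\|\jR^{1/8}\partial^\gamma f_t\|\le CN^{|\gamma|}(1+Nt)^{1/8}\tn f .
\]
\end{lem}

\begin{proof}
Let $\tn f=1$. By (A-1), $\|f_t\|_{H^2}\le CN^2$, and so $\|\nabla f_t\|\le CN$. Put $L=1+Nt$ and $w(R)=(L^2+|R|^2)^{1/8}$, so that $|\nabla w|\le L^{-3/4}$. Differentiating, first with $w$ truncated, we get $\frac d{ds}\|wf_s\|\le L^{-3/4}\|\nabla f_s\|$. Hence $\|\jR^{1/4}f_t\|\le CL^{1/4}$. The Schwarz inequality now gives the case $\gamma=0$. For $|\gamma|=1$, an integration by parts gives
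\[
\|\jR^{1/8}\nabla f_t\|^2\le\|\jR^{1/4}f_t\|\,\|\Delta f_t\|+\|f_t\|\,\|\nabla f_t\|\le CN^2L^{1/4}.\qedhere
\]
\end{proof}

Since $\tn u\le C$, the proof of \eqref{E1} is complete. We also need the following bound, for $a\in Y$:
\begin{equation}\label{mixed}
\sum_n\|a(y-R_l)f(R)\|_{L^2(Q_n\times\erre^{3K})}\le C\|a\|_Y\|\jR^{13/8}f\| .
\end{equation}
If $f$ is supported in $\{R_l\in Q_p\}$, the left side is at most $C\|a\|_Y\|f\|$. Summing over $p$ gives \eqref{mixed}, since $\sum_p\langle p\rangle^{-13/4}<\infty$.

\begin{prop}\label{decay}
Estimate \eqref{E2} holds.
\end{prop}

\begin{proof}
Fix $j$, and let $\cK$ be the Hilbert space of the other light particles. Their free evolution commutes with $B_j^\beta$ and can be dropped. Let $q(E,y;R)$ be the function of proposition \ref{wave} for $g=\chi_j$, and put
\[
\xi(R)=\bigotimes_{k\ne j}\Omega(R)^*\chi_k,\qquad p(E,y,R)=\phi(R)\xi(R)q(E,y;R),\qquad P=\partial_R^\gamma e^{-itX}p .
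\]
By \eqref{S}, $S(E)$ depends only on the Fourier transform on the sphere of energy $E$. Proposition \ref{wave} therefore gives
\begin{equation}\label{b}
B_j^\beta e^{-ish_{0j}}\partial^\gamma_Re^{-itX}u=-I_sb,\qquad b(E)=A(E)P(E),\quad A=(\partial^\beta_RT^-)S .
\end{equation}

{\em Step 1: bounds on $p$.} Let $\Phi=\sum_{|\beta'|\le2}|\partial^{\beta'}\phi|$. We have $|\partial^{\beta'}\xi|\le CN^{|\beta'|}$ for $|\beta'|\le2$. So Leibniz's rule and \eqref{A1} give
\begin{equation}\label{p1}
\tn{p(E,y)}\le m(y),\qquad\tn{d^\pm_\delta p(E,y)}\le\eta\,m(y),
\end{equation}
where
\[
m(y)=C\big(|\chi_j(y)|+\|\jR^{1/4}\Phi(R)\,v_R(y)\|_{L^2(dR)}\big),\qquad C\ge1 .
\]
By \eqref{mixed} and (A-2), $\|m\|_Z\le C$. Write $e_\delta=e_\delta[m+v]$ and $\cE_\delta=\cE_\delta[m+v]$. Note that $\delta^{1/8}v\le C\cE_\delta$ and $e_\delta v\le\cE_\delta$. For $\delta\le1$ and $|\beta'|\le2$, \eqref{A2} gives
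\[
|d^2_\delta\partial_R^{\beta'}q(E,y;R)|\le C\delta\Lambda\,\jR^{1/8}\sum_l\cE_\delta(y-R_l).
\]
Since $\frac14+\frac18+\frac{13}8=2$, we can use \eqref{mixed} and (A-2) again. We find a function $m_\delta$, independent of $E$, with
\begin{equation}\label{p2}
\tn{d^2_\delta p(E,y)}\le\delta\Lambda\,m_\delta(y),\qquad\|m_\delta\|_Z\le Ce_\delta .
\end{equation}

{\em Step 2: bounds on $b$.} We use the identity
\[
d^2_\delta b=A\,d^2_\delta P+\sum_\pm(d^\pm_\delta A)(d^\pm_\delta P)+(d^2_\delta A)P .
\]
For $\delta\le1$, lemma \ref{diff} gives $|d^2_\delta b(E,x,R)|\le C\sum_lc(E,x-R_l,R)$, where
\[
\begin{split}
c(E,z,R)={}&v(z)\Big(\|d^2_\delta P\|_Z+\eta\sum_\pm\|d^\pm_\delta P\|_Z\Big)\\
&+\delta\Lambda\Big\{\cE_\delta\big[|P|+\|P\|_Zv\big](z)+(\delta|R|)^{1/8}\|P\|_Z\,v(z)\Big\}
\end{split}
\]
and $P$ stands for $P(E,\cdot,R)$. Take the norm in $L^2(dR)$ at fixed $E$ and $z$. By Minkowski's inequality, this norm can be moved inside $\|\cdot\|_Z$ and inside $\cE_\delta[\,\cdot\,]$. Apply lemma \ref{heavy} for each $y$, and then \eqref{p1}, \eqref{p2} and \eqref{Lam}. We obtain
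\[
\|c(E,z,\cdot)\|_{L^2(dR)}\le CN^{|\gamma|}\delta\Lambda(E)\big\{\cE_\delta(z)+(\delta(1+Nt))^{1/8}v(z)\big\}.
\]
The norm $\|\cdot\|_*$ changes at most by a fixed factor under translations in $x$, and $\Lambda\in L^2(\omega\,dE)$. Minkowski's inequality thus yields
\begin{equation}\label{b2}
\big\|\,\|d^2_\delta b\|_*\big\|_{L^2(dR)}\le CN^{|\gamma|}\delta\,\big\{e_\delta+(\delta(1+Nt))^{1/8}\big\}.
\end{equation}
If we use only first differences, that is \eqref{A1}, \eqref{p1} and $\eta\le\delta\Lambda$, the same argument bounds the left side by $CN^{|\gamma|}\delta$ for all $\delta>0$. In particular \eqref{b2} holds for $\delta>1$ as well.

Insert these two bounds in \eqref{jack} and use \eqref{dini}. This proves \eqref{E2}, with $e_j(\delta)=e_\delta$.
\end{proof}

\begin{prop}\label{long}
Estimate \eqref{E3} holds.
\end{prop}

\begin{proof}
With the notation of the previous proof, put
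\[
\rho(E,y,R)=\phi(R)\xi(R)\,\big(T^+(|E|)G^+(|E|)\chi_j\big)(y).
\]
Let $\|\cdot\|_{(n)}$ be the norm of $L^2(Q_n\times\erre^{3K};\cK)$, and let $c_n$ be the norm of $\phi(R)v_R(y)$ in $L^2(Q_n\times\erre^{3K})$. By \eqref{mixed}, $\sum_nc_n\le C$.

We have $|T^+f|\le|V_R|(|f|+C\|V_Rf\|_Y)$. Combining this with \eqref{sob} and \eqref{smooth} gives the first of the following bounds, and \eqref{A1} gives the second:
\[
\int\|\rho(E)\|_{(n)}^2\frac{dE}\omega\le Cc_n^2,\qquad\|d^+_\delta\rho(E)\|_{(n)}\le Cc_n\eta .
\]
For $\delta\le1$, use the first bound for $|E|\ge2\delta^{-4}$ and the second one elsewhere. This gives
\[
\int\|d^+_\delta\rho\|_{(n)}^2dE\le Cc_n^2\delta^2\log(2/\delta).
\]
Hence the norm of $1_{Q_n}\rho$ in $H^{3/4}(dE)$ is at most $Cc_n$. Since $\frac34-\frac15>\frac12$, we can write
\[
\rho(E)=\int e^{iaE}J(a)\,da,\qquad\int\langle a\rangle^{1/5}\|J(a)\|_j\,da\le C\sum_nc_n\le C .
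\]
By proposition \ref{wave}, $u=\phi\,\xi\,\chi_j-\int e^{iah_{0j}}J(a)\,da$. So \eqref{disp} gives
\[
\|V_R(r_j)u(\sigma)\|\le C\langle\sigma\rangle^{-3/2}+C\int\langle\sigma-a\rangle^{-3/2}\|J(a)\|_j\,da .
\]
Integrate over $\sigma\ge s$, treating $|a|\le s/2$ and $|a|>s/2$ separately.
\end{proof}

\noindent{\em Proof of theorem 1$'$(ii).} The initial state is now $Wu$, with $u=\phi\prod_jg(h_0)\Omega^*\chi_j$. Choose $\tilde g$ like $g$, with $E_0/2$ in place of $E_0$ and $\tilde gg=g$. In section 3.b, replace $\Omega$ by $\Omega\tilde g(h_0)$ and $\Omega-1$ by $(\Omega-1)\tilde g(h_0)$. The intertwining relation is preserved, and the action on $u(s)$ does not change. In sections 4 and 5 this replaces $T^-$ by $\tilde gT^-$ and $q$ by $gq$.

The functions $g$ and $\tilde g$ are Lipschitz in $\la$, and their second differences are at most $C\delta^{9/8}\Lambda$ for $\delta\le1$. If $\delta\le E_0/8$, then either both vanish at the three points $E$, $E\pm\delta$, or all three points lie in $[E_0/4,\infty)$. In the latter region lemma \ref{inv} needs no assumption. For $\delta>E_0/8$, the bounds on second differences follow from those on first differences. So lemma \ref{diff} holds for $gA$ and $\tilde gA$, and the term $g(E)\chi_j$ in $gq$ is compatible with \eqref{p1} and \eqref{p2}.

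Finally, in proposition \ref{long} the function $\chi_j$ in the formula for $u$ becomes $g(h_0)\chi_j$. This belongs to $Z$, because $1-g(h_0)$ is a convolution with a Schwartz function. The rest of the proof is unchanged. \hfill$\Box$

\section{The critical coupling}

Here $K=1$ and $\alpha=\alpha_c<\infty$, and constants may depend on $N$. The threshold analysis in 6.a is of the type introduced in \cite{jk}.

\medskip
6.a {\em The resonance.}
\medskip

The form $\int V|f|^2$ is compact on $\dot H^1$. So the nonnegative form of $h(0)=h_0+V_0$ vanishes at some nonzero $\psi\in\dot H^1$. Its zeros are exactly the bounded solutions of $\psi+G(0)V_0\psi=0$. The modulus of a zero is again a zero, so by the strong maximum principle $\psi$ is unique up to a factor and can be taken positive. Clearly $\int V_0\psi^2<0$.

Let $V_\pm$ be the positive and negative parts of $V_0$. The function $\varphi=(1+G(0)V_+)^{-1}1$ is positive by the maximum principle, and
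\[
\int V_0\psi=\int V_0\psi\,\big(\varphi+G(0)V_+\varphi\big)=-\int V_-\psi\varphi<0 .
\]
As $\hat\psi=-2\widehat{V_0\psi}/k^2$, it follows that $\psi\notin L^2$. Thus zero is not an eigenvalue, and $W$ is unitary.

Since $V_0\psi\in L^1\cap L^\infty$, the gradient of $\psi$ is bounded. Then $\nabla(V_0\psi)\in L^1\cap L^6$, so the second derivatives of $\psi$ are bounded and uniformly continuous. Put
\[
\psi_R=\psi(\cdot-R),\qquad\ell_R(f)=\frac{\int V_R\psi_Rf}{\int V_0\psi^2},\qquad\Pi_R=\psi_R\,\ell_R .
\]
The projection $\Pi_R$ is $C^2$ in $R$, and $\ell_R$ annihilates the range of $1+G(0)V_R$. Hence $M=(1+G^\pm(E)V_R+\Pi_R)^{-1}$ exists in $L^\infty$ for small $\la$. Its $R$-derivatives up to order two are bounded and Lipschitz in $\la$, uniformly in $R$. At $E=0$ we have $M\psi_R=\psi_R$ and $\ell_RM=\ell_R$. Removing the rank one term, we find
\begin{equation}\label{thr}
\begin{gathered}
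T^\pm=V_R\Big(M+\frac{M\Pi_RM}{D^\pm}\Big),\\
D^\pm=1-\ell_R(M\psi_R)=\ell_R\big((G^\pm(E)-G(0))V_RM\psi_R\big).
\end{gathered}
\end{equation}
By translation invariance, $D^\pm$ does not depend on $R$. It is Lipschitz in $\la$, and
\[
\lim_{\la\to0}\frac{D^\pm}\la=\pm\frac i{2\pi}\frac{(\int V_0\psi)^2}{\int V_0\psi^2}\neq0 .
\]
Put $\kappa=\max(1,\la^{-1})$. We use \eqref{thr} for small $\la$, and lemma \ref{inv} with the proof of lemma \ref{diff} elsewhere. For $|\beta|\le2$ and $0<E\le E'$ this gives
\begin{equation}\label{Tc}
\begin{gathered}
|\partial^\beta_RT(E)f|\le C\kappa\,v_R\|f\|_{L^\infty},\\
|(\partial^\beta_RT(E')-\partial^\beta_RT(E))f|\le C(\la'-\la)\kappa^2v_R\|f\|_{L^\infty},
\end{gathered}
\end{equation}
where $\kappa=\kappa(E)$ and $\la'=\la(E')$. Since $\omega\kappa^2\le CE^{-1/2}$, \eqref{Sinf} shows that proposition \ref{wave} remains true. So do \eqref{E1}, \eqref{duh} and \eqref{b}.

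\medskip
6.b {\em Upper bound.}
\medskip

Let $\mathcal N(f)$ be the $L^2(dR)$ norm of $\|f(\cdot,R)/v_R\|_{L^\infty}$. The norm of $\|b\|_*$ in $L^2(dR)$ is at most a constant times the norm of $\mathcal N(b(E))$ in $L^2(\omega\,dE)$.

Repeat the proof of \eqref{p1} with \eqref{Tc}. We get $\tn{p(E,y)}\le\kappa\,m(y)$ and $\tn{p(E',y)-p(E,y)}\le(\la'-\la)\kappa^2m(y)$. Since $\|S(E)\|_{Z\to L^\infty}\le C/\kappa$, the function $b$ in \eqref{b} satisfies
\[
\mathcal N(b(E))\le C\kappa,\qquad\mathcal N(b(E')-b(E))\le C(E'-E)\max(E^{-1/2},E^{-3/2}).
\]
Let $\tau\ge1$, and let $\zeta$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Split $b=b_1+b_2$ with $b_2=\zeta(\tau E)b$. The norm of $\mathcal N(b_1)$ in $L^2(\omega\,dE)$ is at most $C\tau^{-1/4}$. For $\delta=s/\tau$,
\[
\mathcal N(d^2_\delta b_2)\le C\delta\cdot\begin{cases}\tau^{3/2},&|E|\le2(1+s)/\tau,\\ \max(|E|^{-1/2},|E|^{-3/2}),&\text{otherwise}.\end{cases}
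\]
The norm of this function in $L^2(\omega\,dE)$ is at most $C(1+s)^2\tau^{-1/4}$. Lemma \ref{dec} now gives, uniformly in $t\ge0$,
\begin{equation}\label{cdec}
\|B^\beta_j\partial_R^\gamma e^{-i\tau F_0}e^{-itX}u\|\le C\tau^{-1/4}.
\end{equation}
By \eqref{duh}, the error is at most $C\tau^{-1/4}+C\ve\tau^{3/4}=C(1+t)\tau^{-1/4}$. For $\tau\le1$ this bound is trivial.

\medskip
6.c {\em Lower bound.}
\medskip

Let $N=1$. We have $\|(e^{-itX}-1)f\|\le Ct\tn f$. So the proof of \eqref{cdec} with $\gamma=0$, applied to $(e^{-itX}-1)p$, gives an extra factor $t$. By \eqref{duh}, for $\tau\ge1$,
\begin{equation}\label{low}
\|\Psi^\ve(t)-\Psi^\ve_a(t)\|\ge\|(W-1)e^{-i\tau F_0}u\|-Ct\tau^{-1/4}.
\end{equation}

Fix $R$ and put $b=T^-Sq$, so that $(\Omega-1)e^{-i\tau h_0}\Omega^*\chi_1=-I_\tau b$. By \eqref{thr}, as $E\to0$, $\la T^\pm$ tends to a nonzero multiple of $V_R\Pi_R$. The kernel of $S/\la$ is bounded and tends to $1/(2\pi^2)$. Therefore
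\[
E^{1/2}b(E)\to c\,a(R)\,V_R\psi_R\quad\text{in }L^1,\qquad a(R)=\int\psi_R\chi_1>0,
\]
where $c\ne0$ does not depend on $R$.

For $g\in C_0^\infty$ put $g_\tau(x)=\tau^{-3/4}g(x/\sqrt\tau)$. By scaling,
\[
\tau^{1/4}\langle g_\tau,I_\tau b\rangle=\int_0^\infty e^{-iE}\big\langle(G^+(E)g)(\cdot/\sqrt\tau),\ \tau^{-1/2}b(E/\tau)\big\rangle\,dE .
\]
We have $\|G^+(E)g\|_{L^\infty}\le C/(1+E)$. The region $E>\tau$ thus contributes at most $C\tau^{-1/2}\|b\|_*$. In the region $E\le\tau$ the integrand is dominated by $CE^{-1/2}(1+E)^{-1}$. So the limit as $\tau\to\infty$ equals
\[
c'a(R)\int\frac{\overline{g(y)}}{|y|}\Big(\int_0^\infty e^{-i\la^2/2-i\la|y|}d\la\Big)dy,\qquad c'\ne0 .
\]
The Fresnel integral in brackets is continuous and does not vanish at $y=0$. Hence the limit is nonzero for a suitable $g$, independent of $R$. By Fatou's lemma,
\[
\liminf_{\tau\to\infty}\tau^{1/4}\|(W-1)e^{-i\tau F_0}u\|\ge c''\|a\phi\|_{L^2}>0 .
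\]
Together with \eqref{low}, this completes the proof of theorem 4. \hfill$\Box$

\section{Application to decoherence}

Let $\alpha<\alpha_c$, and let $\varrho^\ve(t)$ be the reduced density matrix of the heavy particles. Tracing out the light particles in \eqref{psia} gives $e^{-itX}\varrho_0e^{itX}$, where $\varrho_0$ has kernel
\[
\phi(R)\overline{\phi(R')}\prod_{j=1}^N\big\langle\Omega(R')^*\chi_j,\Omega(R)^*\chi_j\big\rangle .
\]
The partial trace does not increase the trace norm, so theorem 1 yields
\[
\mathrm{Tr}\,\big|\varrho^\ve(t)-e^{-itX}\varrho_0e^{itX}\big|\le C\ve\,(N^2+N/t)\qquad(t>0).
\]

The explicit dependence on $N$ allows the environment to grow as $\ve\to0$. Suppose that all the $\chi_j$ are equal, and let $\mathcal I(R,R')$ be the common value of the scalar products above. Then the purity of the heavy system satisfies
\[
\Big|\mathrm{Tr}\,\varrho^\ve(t)^2-\iint|\phi(R)|^2|\phi(R')|^2\,|\mathcal I(R,R')|^{2N}dR\,dR'\Big|\le C\ve\,(N^2+N/t).
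\]
If $|\mathcal I|<1$ almost everywhere, the purity tends to zero uniformly in $t\ge t_0>0$ whenever $N\to\infty$ and $N^2\ve\to0$. For comparison, the constants in \cite{afft2} grow like $N^5$, so the estimate proved there requires $N^{10}\ve\to0$ and a bounded time interval.

\end{document}
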